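\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\def\R{\mathbb R}
\def\e{\varepsilon}
\def\nX{\|\cdot\|_X}
\def\nY{\|\cdot\|_Y}

\title{Isometries between connected subsets\\ of strictly convex planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an isometry from a connected subset of a strictly convex normed
plane into another such plane is affine, with two kinds of exceptions: tripods
with a leg in a direction where the norm is not differentiable, and a
finite-dimensional family of analytic convex arcs whose tangent turns by less
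than $\pi$. Both kinds occur, and the bound $\pi$ is optimal.

As a consequence, we determine all the connected sets from which every such
isometry extends to an isometry between the planes. Apart from those tripods,
they are exactly the sets whose chords point in a dense set of directions.

\smallskip
\noindent{\em Keywords:} Tingley's Problem; normed planes; convex curves; metric
invariants.

\noindent{\em 2020 Mathematics Subject Classification:} 46B04, 52A10, 52A21.
\end{abstract}

\section{Introduction}

How much of a normed space is needed to force an isometry to be affine? Mazur
and Ulam (\cite{MU}) proved that, for onto isometries, the whole space is
enough. Mankiewicz (\cite{Man}) reduced this to a convex body, and Tingley
(\cite{Tin}) asked about the unit sphere. In 2021, Cabello S\'anchez passed from
spheres to other curves, see \cite[Theorem 1.2]{CS21}:

{\em If the spheres of two strictly convex normed planes have finitely many, and
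more than three, points of non-differentiability, then every isometry between
piecewise $C^1$ convex Jordan curves in these planes is affine.}

Much has happened since then. Banakh (\cite{Ban22}), building on
\cite{Ban21,BCS,CS19}, solved Tingley's Problem in dimension two, and a solution
for all real Banach spaces is given in the recent preprint \cite{OAI}. As for
convex bodies other than balls, Nakamura and Tanaka (\cite{NT}) have obtained
the following:

{\em Every onto isometry between the boundaries of compact convex bodies in
finite-dimensional normed spaces extends to an affine isometry.}

In all these results the isometry is defined on the entire boundary of a bounded
convex set. Here we stay in the setting of \cite{CS21}, that of strictly convex
planes, and ask only that the domain be connected. It need not be closed, convex
or bounded, nor even a curve, and the norms need not have any smoothness. The
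natural guess, that the isometry is still affine, turns out to be false, but it
fails only in two very special ways.

A {\em chord} of a set is the difference of two distinct points of it. A
{\em tripod} is a union of three closed segments or rays, its {\em legs}, that
start at a common point and whose directions do not lie in any closed
half-plane. The {\em turning} of a convex arc is the angle swept by its tangent.
Whether it is smaller than $\pi$ does not depend on the Euclidean structure used
to measure it.

\begin{theorem}\label{affine}
Let $X$ and $Y$ be strictly convex normed planes, $A\subset X$ a connected set
and $\tau:A\to Y$ an isometry. If $\tau$ is not affine, then one of the
following holds.
\begin{itemize}
\item[(a)] $\overline A$ is a tripod, and $\nX$ is not differentiable at the
direction of one of its legs.
\item[(b)] $\overline A$ is a compact strictly convex arc with turning smaller
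than $\pi$. Once its endpoints are removed, the arc is real analytic, its
curvature never vanishes, and $\nX$ is real analytic at all its chords.
\end{itemize}
In case {\rm(b)}, the arc, the map $\tau$ and the values of both norms on the
respective chords are determined, up to affine changes of coordinates, by a
solution of one fixed finite system of ordinary differential equations. Thus,
they depend on finitely many real parameters.
\end{theorem}

Every tripod as in (a) does admit a non-affine isometry
(Proposition~\ref{tripod}), and so do some arcs with any prescribed turning in
$]0,\pi[$ (Example~\ref{spiral}). We do not list all the arcs that occur in (b),
but no such list is needed to settle the extension problem:

\begin{theorem}\label{extension}
Let $X$ be a strictly convex normed plane and $A\subset X$ a nonempty connected
set. The following are equivalent.
\begin{itemize}
\item[(i)] Every isometry from $A$ into a strictly convex normed plane $Y$
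extends to an affine isometry from $X$ onto $Y$.
\item[(ii)] The directions of the chords of $A$ are dense in $S_X$, and
$\overline A$ is not a tripod as in Theorem~\ref{affine}{\rm(a)}.
\end{itemize}
\end{theorem}

For instance, (i) holds for every Jordan curve, however wild, for a parabola,
and for every arc of $S_X$ that joins two antipodal points. So half of the
sphere is already enough in the strictly convex planar Tingley's Problem.

\subsection{Notations and background}

From now on, $X$ and $Y$ are strictly convex real normed planes. An isometry is
a map that preserves distances, not necessarily onto. It is {\em affine} on a
set if it agrees there with an affine map $X\to Y$. A functional $\phi$
{\em norms} $x\neq0$ if $\|\phi\|=1$ and $\phi(x)=\|x\|$. By strict convexity,
no functional norms two different unit vectors. Open intervals are written
$]a,b[$. Segments and continua (compact connected sets) are always understood to
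have more than one point.

We will use two standard facts about a closed connected set $A\subset X$ with
more than one point, see \cite{Nad}.
\begin{itemize}
\item[(T1)] If $0<2\e<\operatorname{diam}A$, then each $x\in A$ belongs to a
continuum contained in $A\cap(x+\e B_X)$ that meets $x+\e S_X$.
\item[(T2)] If $A$ is the union of two closed sets with exactly one common
point, then both are connected.
\end{itemize}
The next facts are also well known; see \cite{MSW} for the geometry of normed
planes.

\begin{lemma}\label{basic}
Let $A\subset X$ and let $\tau:A\to Y$ be an isometry.
\begin{enumerate}
\item Both $\tau$ and $\tau^{-1}$ preserve collinearity, and $\tau$ is affine on
the intersection of $A$ with any line.
\item If $A$ consists of three segments or rays that start at one point and
whose directions lie in a closed half-plane, then $\tau$ is affine.
\item If $x,x'\in X$ lie strictly on the same side of the line through
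$z_1\neq z_2$, and $\|x-z_i\|_X=\|x'-z_i\|_X$ for $i=1,2$, then $x=x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point lies between two others exactly when the triangle inequality is an
equality, and this gives (1). In (2), either two directions are opposite or some
line cuts the three pieces away from their common point, so (1) applies. As for
(3), suppose $x\ne x'$. If one of them lies in the triangle spanned by the other
and $z_1,z_2$, then the sum of its distances to $z_1,z_2$ is strictly smaller.
Otherwise we may assume that $[z_1,x]$ crosses $[z_2,x']$, and then
$\|z_1-x'\|_X+\|z_2-x\|_X<\|z_1-x\|_X+\|z_2-x'\|_X$. Both are impossible.
\end{proof}

\section{Main results}

An isometry extends to the closure of its domain. So, until the end of the proof
of Proposition~\ref{turning}, we assume that
\begin{center}
{\em $A\subset X$ is closed and connected, and $\tau:A\to Y$ is a non-affine
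isometry.}
\end{center}
Then $A$ is not contained in a line, and $\tau^{-1}:\tau(A)\to X$ satisfies the
same assumption. We will first see that $A$ is a tripod or a strictly convex
curve. Then we will show that such a curve has to be smooth, and finally we will
compare the lengths of its short chords in both planes.

The first lemma adapts the continuation argument of \cite[Section 3]{CS19}.

\begin{lemma}\label{pin}
Let $T:X\to Y$ be affine and $F=\{x\in A:\tau(x)=T(x)\}$. If $o$ is a boundary
point of $F$ relative to $A$, then $\{(z-o)/\|z-o\|_X:z\in F,\ z\ne o\}$ has
empty interior in $S_X$.
\end{lemma}

\begin{proof}
As $F$ is closed, $o\in F$. Suppose that the set contains an open arc. Then
neither $F$ nor $\tau(F)$ is collinear, so $T$ is bijective and we may take it
to be the identity. The two norms agree on the open cone over the arc. Choose
$z_1,z_2\in F$ such that $z_1-o$ and $z_2-o$ are independent and lie in this
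cone. If $x\in A$ is close to $o$, then so is $\tau(x)$, whence
$$\|z_i-\tau(x)\|_X=\|z_i-\tau(x)\|_Y=\|z_i-x\|_X,\qquad i=1,2.$$
Lemma~\ref{basic}(3) gives $\tau(x)=x$, so $o$ is interior to $F$, a
contradiction.
\end{proof}

\begin{proposition}\label{segment}
If $A$ contains a segment, then $A$ is a tripod.
\end{proposition}

\begin{proof}
Let $\ell$ be the line that contains the segment. For $x\in A\setminus\ell$, let
$T_x$ be the affine bijection that agrees with $\tau$ on $(A\cap\ell)\cup\{x\}$,
and let $F_x=\{z\in A:\tau(z)=T_x(z)\}$.

We first show that $F_x$ is a neighbourhood of $x$ in $A$. Take coordinates in
which $\ell$ is the first axis, $x=(0,1)$ and $T_x$ is the identity. The
strictly convex function $N(\xi)=\|(\xi,1)\|_X$ agrees with $\|(\xi,1)\|_Y$ on
an interval of points $\xi$ with $(-\xi,0)\in A$. If $z=(a,b)\in A$ is close to
$x$ and $\tau(z)=(a',b')$, then for $\xi$ in the middle half of that interval
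$$bN\bigl((a+\xi)/b\bigr)=b'N\bigl((a'+\xi)/b'\bigr).$$
Take right derivatives in $\xi$. As $N'_+$ is injective,
$(a+\xi)/b=(a'+\xi)/b'$ for all these $\xi$, so $\tau(z)=z$.

If $z\in F_x\setminus\ell$, then $T_z=T_x$, so $z$ is interior to $F_x$ too.
Since $F_x\neq A$, the set $F_x$ has a boundary point $o$ in $A$, and
$o\in\ell$. By (T1) there is a continuum in $F_x\setminus\ell$, and by
Lemma~\ref{pin} it lies on a line through $o$. This determines $o$. So the
boundary point is unique, and $F_x$ is connected by (T2).

Moreover, $F_x$ is star-shaped with respect to $o$. Indeed, suppose that
$z\in F_x$ and $z'\in[o,z]\setminus F_x$. A short segment that crosses $[o,z]$
at $z'$ misses $F_x$. By Lemma~\ref{pin}, on each side of $z'$ this segment is
met by a ray from $o$ that contains no other point of $F_x$. The segment and the
two rays separate $z$ from $o$ in $F_x$, which is absurd.

The point $o$ does not depend on $x$. It belongs to every $F_{x'}$, and if it
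were interior to $F_{x'}$, then $F_{x'}$ would contain a point of
$[o,x]\setminus\ell$ and would equal $F_x$. So $A=\bigcup_xF_x$ is a union of
segments or rays starting at $o$.

Put $o=0$, $\tau(o)=0$, and extend $\tau$ by positive homogeneity to the cone
generated by $A$. As $\tau$ is not linear, it fails to be linear on some three
directions $v_1,v_2,v_3$ of this cone. By Lemma~\ref{basic}(2), they lie in no
closed half-plane. Suppose that there is a fourth direction $u$, say strictly
between $v_1$ and $v_2$. The line $\R v_3$ separates $v_1$ from $v_2$, so we may
assume that $u$ is on the same closed side of it as $v_1$. Then $\tau$ is linear
on $\{u,v_1,v_2\}$ and on $\{u,v_1,v_3\}$. Since $u,v_1$ are independent, it is
linear on $\{v_1,v_2,v_3\}$, a contradiction.
\end{proof}

\begin{proposition}\label{tripod}
If $A$ is a tripod, then $\nX$ is not differentiable at the direction of some
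leg. Conversely, every tripod with such a leg admits a non-affine isometry into
a strictly convex plane.
\end{proposition}

\begin{proof}
Let the legs start at $0$ and have directions $v_1,v_2,v_3\in S_X$, so that
$\sum\lambda_jv_j=0$ for some $\lambda_j>0$. We may write $\tau(tv_j)=tw_j$.
Lemma~\ref{basic}(2), applied to $\tau^{-1}$, gives $\mu_j>0$ with
$\sum\mu_jw_j=0$. As $\tau$ is not linear, $z=\sum\mu_jv_j\ne0$.

Suppose that $\nX$ has a derivative $\phi_i$ at each $v_i$, and let $\psi_i$
norm $w_i$. As $t\to0^+$,
$$1-t\psi_i(w_j)\le\|w_i-tw_j\|_Y=\|v_i-tv_j\|_X=1-t\phi_i(v_j)+o(t).$$
Hence $\phi_i(z)\le\psi_i(\sum\mu_jw_j)=0$. Take $v\in S_X$ such that $v+\R z$
supports $B_X$. For each $a$, the convex function $b\mapsto\|av+bz\|_X$ has its
only minimum at $0$, so its slopes are positive for $b>0$. Therefore every $v_i$
lies in the half-plane $\{av+bz:b\le0\}$, a contradiction.

Conversely, suppose that $\nX$ is not differentiable at $v_1$. Let $a_{ij}$ be
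the minimum of $\phi(v_j)$ over all $\phi$ that norm $v_i$. Then $-a_{ij}$ is
the right derivative of $\|v_i-tv_j\|_X$ at $t=0$. No functional attains both
$a_{12}$ and $a_{13}$, so $\sum_j\lambda_ja_{1j}<0$. Let $\phi_2,\phi_3$ norm
$v_2,v_3$. Choose $\mu_j>0$ close to $\lambda_j$ so that $z=\sum\mu_jv_j$ is
nonzero and $\phi_2(z),\phi_3(z)\le0$. Then
\begin{equation}\label{kink}
\sum_j\mu_ja_{ij}\le0,\qquad i=1,2,3.
\end{equation}
Take $w_1,w_2,w_3$ spanning $\R^2$ with $\sum\mu_jw_j=0$, and define
$$\|sw_i-tw_j\|_Y=\|sv_i-tv_j\|_X\qquad(s,t\ge0,\ i\ne j).$$
These six sectors tile the plane, and $\nY$ is even, continuous and convex on
each of them. Since $\mu_iw_i=\sum_{j\ne i}\mu_j(-w_j)$, convexity across the
ray through $w_i$ amounts to $\mu_i\le\sum_{j\ne i}\mu_j(-a_{ij})$, which
is~\eqref{kink}. So $\nY$ is a norm, and its sphere contains no segment. The
isometry $tv_j\mapsto tw_j$ is not affine because $z\ne0$.
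\end{proof}

{\em We assume from now on that $A$ contains no segment.} Thus, no continuum in
$A$ lies on a line.

\begin{lemma}\label{nowhere}
The map $\tau$ is not affine on any continuum contained in $A$.
\end{lemma}

\begin{proof}
Otherwise some set $F$ as in Lemma~\ref{pin} contains a continuum. As $F\ne A$,
it has a boundary point $o$. By (T1), $F\setminus\{o\}$ contains a continuum
too, and by Lemma~\ref{pin} this continuum lies on a line.
\end{proof}

\begin{lemma}\label{web}
Fix affine coordinates $(x,y)$ in $X$, and let $K_1,K_2,K_3\subset A$ be
continua whose projections to the first axis are pairwise disjoint. Then there
is no line such that every $K_i$ has points strictly on both sides of it.
\end{lemma}

\begin{proof}
Suppose there is such a line $\ell$. Represent the line $y=px+q$ by the point
$u=(p,q)$. All the lines in some open disc $U$ centred at $\ell$ meet each
$K_i$. Let $g$ be a coordinate of $\tau$. By Lemma~\ref{basic}(1), at the points
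of $A$ on the line $u\in U$ we have
$$g(x,y)=\Phi_1(u)x+\Phi_2(u).$$
The map $\Phi=(\Phi_1,\Phi_2)$ is bounded, because $g$ is bounded on
$K_1\cup K_2$ and the projections of these sets are a positive distance apart.

For $(x,y)\in K_i$, call the set $\{(p,q):px+q=y\}$ an {\em $i$-line}. Every
point of $U$ lies on at least one $i$-line for each $i$, and the slopes of the
three families lie in three disjoint compact intervals. If $u\ne u'$ are points
of $U$ on the $i$-line given by $(x,y)$, then $\Phi_1x+\Phi_2$ takes the same
value at both. This means that
$$\Phi(u)-\Phi(u')=\lambda(u,u')(u-u')$$
for some real number $\lambda(u,u')$. If a triangle has its vertices in $U$ and
one side in each family, then $\lambda$ has the same value on its three sides,
since the side vectors are pairwise independent and add up to zero.

Let us show that $\lambda$ is bounded near the centre of $U$. Let $u_0\ne u_1$
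lie on an $i$-line $l$, within $\delta/3$ of the centre, where $\delta$ is
small, and let $j,k$ be the other two indices. Let $w_0$ be the intersection of
a $j$-line through $u_0$ with a $k$-line through $u_1$, and let $l'$ be an
$i$-line through $w_0$. Now zigzag between $l$ and $l'$: go from $u_m\in l$
along a $j$-line to $w_m\in l'$, and from there along a $k$-line to
$u_{m+1}\in l$.

Write $p_m$ for the abscissa of $u_m$, and $h(p)$ for the signed height of $l'$
over $l$ at abscissa $p$. Let $\sigma,\sigma'$ be the slopes of $l,l'$, and
$a,b$ those of the $j$-line and the $k$-line used at step $m$. Then
$$p_{m+1}-p_m=\frac{(b-a)\,h(p_m)}{(a-\sigma')(b-\sigma)},\qquad
h(p_{m+1})=\frac{(a-\sigma)(b-\sigma')}{(a-\sigma')(b-\sigma)}\,h(p_m).$$
Each difference of slopes here has a sign independent of $m$, and its modulus is
bounded above and below by positive constants that depend only on the $K_i$. In
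particular, $h(p_{m+1})/h(p_m)$ is positive and bounded. Exchanging $(u_0,j)$
with $(u_1,k)$ if needed, we may assume $|h(p_1)|\ge|h(p_0)|>0$. Then the points
$u_m$ advance in one direction, in which $|h|$ does not decrease. So the steps
are bounded below, and each is at most a constant times the previous one.

Stop at the first $m$ with $|u_m-u_0|\ge\delta$. All the points constructed are
within a constant multiple of $\delta$ of the centre, so they lie in $U$ for a
suitable $\delta$, independent of $u_0,u_1$. The triangles $u_nw_nu_{n+1}$ and
$w_nu_{n+1}w_{n+1}$ form a chain in which neighbours share a side. Hence
$$\Phi(u_m)-\Phi(u_0)=\lambda(u_0,u_1)(u_m-u_0),$$
and $|\lambda(u_0,u_1)|\le2\sup|\Phi|/\delta$.

Any two points near the centre are joined by a path along a 1-line and a 2-line
whose length is comparable to their distance. So $\Phi$ is Lipschitz on a
smaller disc. Wherever its derivative exists, it has three different
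eigendirections and is therefore scalar. Thus $\Phi_1$ depends only on $p$,
$\Phi_2$ depends only on $q$, and their derivatives agree almost everywhere. It
follows that $\Phi(u)=\lambda u+(c_1,c_2)$ on that disc, with $\lambda$
constant. This says that $g(x,y)=\lambda y+c_1x+c_2$ on the part of $A$ that
lies in a neighbourhood of $\ell$. As this holds for both coordinates of $\tau$,
(T1) and Lemma~\ref{nowhere} give a contradiction.
\end{proof}

\begin{proposition}\label{convex}
No three points of $A$ are collinear, and $A$ lies in the boundary of its convex
hull.
\end{proposition}

\begin{proof}
Suppose that the first axis $\ell$ contains three points of $A$. Each point of
$A\cap\ell$ belongs to arbitrarily small continua in $A$, and none of these lies
in $\ell$. If $A$ lies on one closed side of $\ell$, a small translation of
$\ell$ towards that side contradicts Lemma~\ref{web}.

So the parts $A^+,A^-$ of $A$ in the two open half-planes are nonempty. Their
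closures cover $A$, so they share a point $x_0\in\ell$. We claim that every
neighbourhood of $x_0$ in $A$ contains a continuum that meets both $A^+$ and
$A^-$. Take $z_n^\pm\in A^\pm$ converging to $x_0$, and the continua through
them given by (T1) for a fixed small $\e$. If none of these meets both $A^+$ and
$A^-$, then Hausdorff limits of subsequences give two continua through $x_0$,
one in each closed half-plane, and their union will do.

Now take small continua through two other points $x_1,x_2\in A\cap\ell$. Perturb
$\ell$ so that it passes each of $x_1,x_2$ on a side where the corresponding
continuum has points. Again this contradicts Lemma~\ref{web}, and the first
assertion follows.

If the second one fails, then by Carath\'eodory's Theorem some point of $A$, say
$0$, is interior to a triangle with vertices $x_1,x_2,x_3\in A$. The rays from
$0$ through $-x_1,-x_2,-x_3$ meet $A$ only at $0$, and they cut the plane into
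open sectors $Q_i\ni x_i$. By (T2), each $A_i=(A\cap Q_i)\cup\{0\}$ is
connected. Take distinct $x,x'\in A_1\setminus\{0\}$. The line $\R x$ separates
$x_2$ from $x_3$, so $x'$ is strictly on the same side of it as $x_i$, for $i=2$
or $i=3$. Rotate this line slightly about $x$ to get a line $\ell_x$ that
strictly separates $0$ from $x'$ and $x_i$. It meets $A_i$, so it meets $A_1$
only at $x$. By (T2), the part of $A_1$ on the closed side of $\ell_x$ that
contains $0$ is connected. It contains $0$ and $x$, but not $x'$. However, the
line $\ell_{x'}$, constructed in the same way, separates $0$ from $x$ and meets
$A_1$ only at $x'$. This is a contradiction.
\end{proof}

So $A$ and $\tau(A)$ are strictly convex curves, closed or not, bounded or not.
Remove the endpoints of $A$, or one point if $A$ is a Jordan curve, and let
$\gamma:\Omega\to X$ be a parameterization of the rest by $\nX$-arc length on an
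open interval. Then $\eta=\tau\circ\gamma$ is parameterized by $\nY$-arc length.
Put
$$\Gamma=(\gamma,\eta):\Omega\to X\times Y,\qquad
d(s,t)=\|\gamma(t)-\gamma(s)\|_X=\|\eta(t)-\eta(s)\|_Y.$$
As for any strictly convex curve, the side derivatives $\gamma'_\pm$ exist, have
norm one, are never opposite and agree outside a countable set. At an end of a
chord they point strictly to the same side of it. The directions of the chords
of $\gamma$ form an open set, which contains those of its tangents. The same is
true of $\eta$.

The proof of the first part of the next lemma follows an idea of
\cite[Proposition 2.5]{CS21} and \cite[Section 4]{BCS}.

\begin{lemma}\label{C1}
\begin{enumerate}
\item The norms $\nX$ and $\nY$ are $C^1$ at the chords of $\gamma$ and $\eta$,
respectively. For $s<t$, denote by $\phi_{st}$ and $\psi_{st}$ their derivatives
at $\gamma(t)-\gamma(s)$ and $\eta(t)-\eta(s)$, and let
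$L_{st}(x,y)=\phi_{st}(x)-\psi_{st}(y)$.
\item For each $s$, the functionals $L_{st}$, $t>s$, span a space of dimension
at least three. The curve $\Gamma$ is $C^1$, and $L_{st}$ vanishes at
$\Gamma'(s)$, $\Gamma'(t)$ and $\Gamma(t)-\Gamma(s)$.
\item No nonzero functional on $X\times Y$ vanishes at $\Gamma'(t)$ for all $t$
in an open interval.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\nX$ is not differentiable at $\gamma(t_0)-\gamma(s_0)$. For
$t$ near $t_0$ there is a parallel chord $\gamma(t)-\gamma(s(t))$, with $s(t)$
continuous. For all but countably many $t$, both curves are differentiable at
$t$. For such $t$, the function $d(s(t),\cdot)$ is not differentiable at $t$, so
$\nY$ is not differentiable at $\eta(t)-\eta(s(t))$. The direction of this chord
is therefore a continuous function of $t$ with countably many values, so it is
constant.

Let $\phi^\pm$ and $\psi^\pm$ be the extreme functionals that norm these two
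fixed directions. With suitable labels, the side derivatives of $d(s(t),\cdot)$
at $t$ are $\phi^\pm(\gamma'(t))=\psi^\pm(\eta'(t))$, for all but countably many
$t$ near $t_0$. As $\psi^+$ and $\psi^-$ are independent, $\eta'=T\gamma'$ there
for a fixed linear $T$. This contradicts Lemma~\ref{nowhere}. The same argument
applies to $\nY$, and a convex function that is differentiable on an open set is
$C^1$ on it.

(2) Fix $s$. The maps $t\mapsto\phi_{st}$ and $t\mapsto\psi_{st}$ are continuous
and injective, so they trace open arcs of the dual spheres. If the span has
dimension at most two, it projects isomorphically onto $X^*$ and onto $Y^*$, so
$\phi_{st}=\psi_{st}\circ T$ for a linear isomorphism $T$. Identify $X$ with $Y$
through $T$. Then the dual norms agree near each $\phi_{st}$. The only unit
vector normed by a functional is the gradient of the dual norm at it, so
$\eta(t)-\eta(s)=\gamma(t)-\gamma(s)$ for $t>s$. This contradicts
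Lemma~\ref{nowhere}.

Differentiating $d(\cdot,t)$ from either side gives $L_{st}(\Gamma'_\pm(s))=0$.
So $\Gamma'_+(s)$ and $\Gamma'_-(s)$ are proportional, and hence equal. Thus the
convex curves $\gamma$ and $\eta$ are $C^1$. The other two identities come from
the two expressions for $\partial_td$ and for $d$.

(3) Suppose that $L\neq0$ is such a functional, and fix $s$ in the interval. For
$t>s$ in the interval, let $c(t)$ be the class of $\Gamma(t)-\Gamma(s)$ in the
plane $\ker L/\R\Gamma'(s)$. Except for at most one $t$, the functional $L_{st}$
is not a multiple of $L$, so it induces a nonzero functional on this plane that
vanishes at $c(t)$ and $c'(t)$. Thus $\det(c,c')=0$, and on some subinterval $c$
stays in a fixed line. There, $\Gamma$ stays in a two-dimensional affine
subspace. This subspace projects onto $X$, so it is the graph of an affine map.
Once more, this contradicts Lemma~\ref{nowhere}.
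\end{proof}

Now the curves and the norms improve each other's regularity, as is usual with
functional equations, see \cite{Jar}.

\begin{proposition}\label{smooth}
The curves $\gamma$ and $\eta$ are $C^\infty$. At the directions of their
chords, $S_X$ and $S_Y$ are $C^\infty$ and have nonzero curvature.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is $C^k$, $k\ge1$. Near a given pair $s_0<t_0$, and in
suitable coordinates, write
$$\gamma(t)-\gamma(s)=a\cdot(1,p),\qquad\eta(t)-\eta(s)=b\cdot(1,q).$$
Here $a,b>0$ and $p,q$ are $C^k$ functions of $(s,t)$, and the partial
derivatives $p_s,p_t,q_s,q_t$ do not vanish. If the Jacobian of $(p,q)$ vanished
along the level curve of $p$ through $(s_0,t_0)$, then $q$, and hence $L_{st}$,
would be constant on it, against Lemma~\ref{C1}(3). So, after passing to a
parallel chord of $\gamma$, we may take $(p,q)$ as $C^k$ local coordinates,
ranging over an open rectangle.

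Let $N(p)=\|(1,p)\|_X$ and $M(q)=\|(1,q)\|_Y$. With
$\gamma=(\gamma_1,\gamma_2)$,
$$\partial_td=\gamma_1'(t)N(p)+\bigl(\gamma_2'(t)-p\gamma_1'(t)\bigr)N'(p),$$
and the coefficient of $N'(p)$ equals $ap_t\ne0$. Therefore
$\partial_s\partial_td$ exists at a point exactly when $N''(p)$ does and,
likewise, exactly when $M''(q)$ does. In that case
\begin{equation}\label{mixed}
a\,p_sp_t\,N''(p)=\partial_s\partial_td=b\,q_sq_t\,M''(q).
\end{equation}
As $M$ is convex, $M''(q_0)$ exists for some $q_0$. Fix $q=q_0$ and let $p$
vary. By \eqref{mixed}, $N''$ exists everywhere and equals $M''(q_0)$ times a
nowhere vanishing $C^{k-1}$ function. Strict convexity of $N$ excludes
$M''(q_0)=0$. So $N$ is $C^{k+1}$ and $N''>0$ at the given direction. By
symmetry, the same holds for $\nY$ at every chord of $\eta$.

Given $s_0$, Lemma~\ref{C1}(2) provides $t_1,t_2,t_3$ such that the functionals
$L_{st_i}$ are independent for $s$ near $s_0$. They are now known to be $C^k$
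functions of $s$. The vector $\Gamma'(s)$ spans their common kernel and is
normalized by $\|\gamma'(s)\|_X=1$, so it is $C^k$ as well. Hence $\Gamma$ is
$C^{k+1}$, and induction ends the proof.
\end{proof}

The vectors $\gamma'(s)$ run through an open arc of $S_X$ with nonzero
curvature. We parameterize this arc, in the same sense, by its centro-affine arc
length $\theta$, and do likewise with the arc of $S_Y$ traced by $\eta'$. This
means that the two parameterizations $v$ and $w$ satisfy
\begin{equation}\label{frame}
v''=-v+Iv',\qquad w''=-w+\tilde Iw'
\end{equation}
for some smooth functions $I$ and $\tilde I$. Up to normalization, $\theta$ and
$I$ are the Landsberg angle and the Cartan scalar of Finsler geometry, see
\cite[Chapter 4]{BCSh}. If $\phi(\theta)$ and $\psi(\theta)$ norm $v(\theta)$
and $w(\theta)$, then $\phi(v)=\phi'(v')=1$ and $\phi(v')=\phi'(v)=0$, whence
\begin{equation}\label{dual}
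\phi''=-\phi-I\phi'.
\end{equation}

Write $\gamma'(s)=v(\theta(s))$ and $\eta'(s)=w(\tilde\theta(s))$, with $\theta$
and $\tilde\theta$ smooth and strictly increasing. In the basis $v,v'$ at
$\theta(s)$, the chord $\gamma(s+h)-\gamma(s-h)$ has coordinates
$2h-\theta'(s)^2h^3/3+O(h^4)$ and $O(h^3)$. So
$$d(s-h,s+h)=2h-\theta'(s)^2h^3/3+O(h^4).$$
The same holds with $\tilde\theta$, so we may and do assume $\tilde\theta=\theta$.
Curvatures were already read off from distances in \cite{CS19} and \cite{Ban21}.
We will need three more terms of the expansion.

\begin{lemma}\label{taylor}
Let $\rho>0$ be a smooth function of $\theta$ and $r=\rho'/\rho$. For odd
$m\ge1$, the coefficient of $h^{m+4}$ in the expansion of
$$D(h)=\frac1{\rho(\theta)}
\left\|\int_{\theta-h}^{\theta+h}\rho(u)v(u)\,du\right\|_X,\qquad h\to0^+,$$
is a universal polynomial in $I$, $r$ and their derivatives at $\theta$. The sum
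of its monomials that contain $I$ or a derivative of $I$ is a nonzero constant
times $P_m$, where
$$P_1=I'-\tfrac13I^2-\tfrac43Ir$$
and, for $m\ge3$,
$$P_m=I^{(m)}+\frac{(m-2)(m+3)}{3(m+1)}\,II^{(m-1)}-\frac{m+3}3\,Ir^{(m-1)}
+c_m\,rI^{(m-1)}+R_m.$$
Here $c_m$ is a constant and $R_m$ contains only derivatives of order at most
$m-2$.
\end{lemma}

\begin{proof}
Take $\theta=0$ and $\rho(0)=1$. To keep track of the terms we introduce a
parameter $\e$. Let $y_0,y_1$ be the formal power series solutions of
$y''=-\e y+Iy'$ with initial data $(1,0)$ and $(0,1)$, and define the series $n$
by $y_0\,n(y_1/y_0)=1$. For $\e=1$ we have $v=y_0v(0)+y_1v'(0)$, so the
expansion of $D$ is
$$\alpha\,n(\beta/\alpha),\qquad\text{where}\quad
\alpha=\int_{-h}^h\rho y_0,\quad\beta=\int_{-h}^h\rho y_1.$$
Its coefficients are polynomials in $\e$ and the $I^{(k)}(0)$, $r^{(k)}(0)$.
Give $\e$ weight $2$, and give $I^{(k)},r^{(k)}$ weight $k+1$. Rescaling the
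variable shows that the coefficient of $h^{m+4}$ is homogeneous of weight $m+3$.

For $\e=0$ we get $D=\int\rho$, so every monomial that involves $I$ contains
$\e$. Those divisible by $\e^2$ contain only derivatives of order at most $m-2$,
and there are none if $m=1$. So it suffices to compute, in the part that is
linear in $\e$, the coefficients of $I^{(m)}$, $II^{(m-1)}$ and $Ir^{(m-1)}$.

With $W(u)=\int_0^uI$ we have $y_0=1-\e G+O(\e^2)$ and $y_1=V+O(\e)$, where
$$G(u)=\int_0^u\!\!\int_0^\sigma e^{W(\sigma)-W(\xi)}\,d\xi\,d\sigma,\qquad
V(u)=\int_0^ue^{W}.$$
Hence $n(z)=1+\e(z^2/2+O(z^3))+O(\e^2)$. As $\int_{-h}^h\rho V$ vanishes when
$I=r=0$, the part of $D$ that is linear in $\e$ is, up to monomials of degree at
least three in $I$, $r$ and their derivatives,
\begin{equation}\label{lin}
-\int_{-h}^h\rho G+\frac1{4h}\Bigl(\int_{-h}^h\rho V\Bigr)^2.
\end{equation}
In $G$, the coefficient of $I^{(k)}$ is $u^{k+3}/(k!(k+2)(k+3))$, and for
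$m\ge3$ that of $II^{(m-1)}$ is $mu^{m+3}/(2(m+2)!)$. In $\int_{-h}^h\rho V$,
the coefficients of $I$, $I^{(m-1)}$ and $r^{(m-1)}$ are $h^3/3$,
$2h^{m+2}/(m+2)!$ and $2h^{m+2}/(m!(m+2))$. So the two terms of \eqref{lin}
contribute to the coefficient of $h^{m+4}$ as follows:
\begin{align*}
I^{(m)}:&\quad-\frac2{m!(m+2)(m+3)(m+4)}+0,\\
II^{(m-1)}:&\quad-\frac m{(m+2)!(m+4)}+\frac1{3(m+2)!},\\
Ir^{(m-1)}:&\quad-\frac1{3\,m!(m+4)}+\frac1{3\,m!(m+2)}.
\end{align*}
When $m=1$, the second line has to be halved because the monomial is a square.
Dividing by the first line gives $P_m$.
\end{proof}

\begin{proposition}\label{ode}
Neither $J=\tilde I-I$ nor $\theta'(s)$ vanishes anywhere. Moreover, $I$,
$\tilde I$ and $\rho=ds/d\theta$ are given by a solution of a fixed autonomous
polynomial system of $14$ first order differential equations. In particular,
they are real analytic.
\end{proposition}

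\begin{proof}
Let $H=\tilde I+I$. On the dense open set where $\theta'(s)>0$, we apply
Lemma~\ref{taylor} with $\rho=ds/d\theta$ in both planes. The function $D$ is
the same for both, so $P_m(\tilde I,r)=P_m(I,r)$. For $m=1$ this reads
$3J'=(H+4r)J$. Therefore the smooth function
$$s\mapsto J(\theta(s))^3\,\theta'(s)^4\exp\Bigl(-\int^{\theta(s)}H\Bigr)$$
has zero derivative on a dense set, and it is constant. If the constant were
zero, $J$ would vanish on a dense set, and hence everywhere. By \eqref{frame} we
would have $w=Tv$ for a linear $T$, so $\eta'=T\gamma'$ and $\tau$ would be
affine. This proves the first assertion.

Put $j=J'/J$, and observe that
$\tilde I\tilde I^{(k)}-II^{(k)}=\frac12(JH^{(k)}+HJ^{(k)})$. Written in terms
of $J$, $H$ and $r$, every monomial of $P_m(\tilde I,r)-P_m(I,r)$ contains $J$
or one of its derivatives. Dividing by $J$, for $m=1,3,5$ we obtain
$$j-\tfrac13H-\tfrac43r=0,\qquad j''+\tfrac14H''-2r''=Q_3,\qquad
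j^{(4)}+\tfrac23H^{(4)}-\tfrac83r^{(4)}=Q_5,$$
where $Q_m$ is a universal polynomial in $J$ and the derivatives of $j,H,r$ of
orders $0,\dots,m-2$. Differentiate the first equation four times and the second
one twice. The matrix of coefficients has determinant $-1/9$, so
$j^{(4)},H^{(4)},r^{(4)}$ are polynomials in $J$ and the lower derivatives.
Together with $J'=jJ$ and $\rho'=r\rho$, this is the required system.
\end{proof}

It is the constant sign of $J$ that prevents the curve from making half a turn.

\begin{proposition}\label{turning}
The set $A$ is a compact arc with turning smaller than $\pi$.
\end{proposition}

\begin{proof}
Suppose that the turning of $\gamma$ is at least $\pi$. Shrinking $\Omega$ and
exchanging the planes if necessary, we may assume that $\gamma$ turns by exactly
$\pi$ and $\eta$ by at most $\pi$. Reversing the parameter changes the signs of
$I$ and $\tilde I$, so we may also assume $J<0$.

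For $\theta_0<\theta_1$ in $\theta(\Omega)$, put
$$y(\theta)=\psi(\theta_1)\bigl(w(\theta)\bigr),\qquad
z(\theta)=\phi(\theta)\bigl(v(\theta_0)\bigr).$$
By \eqref{frame} and \eqref{dual}, $(yz+y'z')'=Jy'z'$. Since
$y(\theta_1)=z(\theta_0)=1$ and $y'(\theta_1)=z'(\theta_0)=0$, we get
\begin{equation}\label{sturm}
\int_{\theta_0}^{\theta_1}Jy'z'\,d\theta=z(\theta_1)-y(\theta_0)
\le z(\theta_1)+1\le\|v(\theta_0)+v(\theta_1)\|_X.
\end{equation}
Now, $z'(\theta)=0$ only if $v(\theta)=\pm v(\theta_0)$, and $y'(\theta)=0$ only
if $w(\theta)=\pm w(\theta_1)$. As $z$ is largest at $\theta_0$ and $y$ is
largest at $\theta_1$, we have $z'<0<y'$ on $]\theta_0,\theta_1[$. So the
integrand is positive.

Let $\theta_0$ and $\theta_1$ tend to the ends of $\theta(\Omega)$. Then
$v(\theta_0)\to v_*$ and $v(\theta_1)\to-v_*$ for some $v_*$, so the right-hand
side of \eqref{sturm} tends to zero. Also, $\psi(\theta_1)$ tends to a
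functional $\psi_*$ that norms $w_*=\lim w(\theta_1)$. The integrand converges
pointwise to $J(\theta)\,\psi_*(w'(\theta))\,\phi'(\theta)(v_*)$. This is never
zero, because $w(\theta)\ne\pm w_*$ and $v(\theta)\ne\pm v_*$. Fatou's Lemma
gives a contradiction.

So the turning is smaller than $\pi$, and in particular $A$ is not a Jordan
curve. Finally, suppose that $\Omega$ is unbounded, say from above. For $s<t$,
the chord $\gamma(t)-\gamma(s)$ is a positive multiple of some $v(\theta)$. As
$t\to\infty$ its direction tends to $\lim\gamma'(t)$, so this $\theta$ tends to
the right end of $\theta(\Omega)$. Since $\phi(\theta)$ moves monotonically
along the dual sphere, $\phi_{st}$ has a limit that does not depend on $s$. The
same is true of $\psi_{st}$. So $L_{st}$ tends to a nonzero functional that
vanishes at every $\Gamma'(s)$, against Lemma~\ref{C1}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
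Extend $\tau$ to $\overline A$. If $\overline A$ contains a segment,
Propositions~\ref{segment} and~\ref{tripod} give (a). Otherwise,
Propositions~\ref{convex} and~\ref{turning} show that $\overline A$ is a compact
strictly convex arc with turning smaller than $\pi$. Its curvature does not
vanish, since $\theta'(s)>0$. By \eqref{frame}, the functions $I$, $\tilde I$
and $\rho$ determine $v$, $w$, $\gamma=\int\rho v\,d\theta$ and
$\eta=\int\rho w\,d\theta$ up to affine changes of coordinates, and all these
are analytic by Proposition~\ref{ode}. Every chord of $\gamma$ or $\eta$ is
parallel to a tangent, so $v$ and $w$ determine the norms on the chords and the
norms are analytic there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Assume (ii). The chords of a convex arc with turning smaller than $\pi$ omit an
open set of directions. So, by Theorem~\ref{affine}, every isometry $A\to Y$ is
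the restriction of an affine map. Its linear part preserves the norm in a dense
set of directions, and hence in all of them.

Now suppose that (ii) fails. Proposition~\ref{tripod} deals with tripods, so
assume that no chord has its direction near some $v\in S_X$. If $A$ lies on a
line, it embeds isometrically in every normed plane, and (i) fails. Otherwise,
let $\phi$ norm $v$, let $\chi$ be a functional independent of $\phi$, and let
$Y$ be the plane with unit ball
$$B_Y=B_X\cap\{\phi^2+\e\chi^2\le1-\e\}.$$
This ball is strictly convex and does not contain $v$. For small $\e>0$, the two
norms differ only in directions close to $\pm v$. So the identity is an isometry
$A\to Y$, but its only affine extension is not an isometry.
\end{proof}

\begin{example}\label{spiral}
Let $0<\omega<\pi$, and let $g$ be a smooth $\pi$-periodic function with
$g(t)=t$ on $[0,\omega]$. For small $\lambda>0$, the formula
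$$\|\varrho e^{it}\|_X=\varrho e^{-\lambda g(t)}\qquad(\varrho\ge0)$$
defines a smooth strictly convex norm on $\mathbb C=\R^2$, since its sphere is
$C^2$-close to the Euclidean circle. Put $c=\lambda+i$ and consider the arc of
logarithmic spiral $\gamma(t)=e^{ct}/c$, $0\le t\le\omega$, whose turning is
$\omega$. For $0\le s<t\le\omega$, the number $z=\int_0^{t-s}e^{cu}\,du$ has its
argument in $[0,t-s]$, so
$$\|\gamma(t)-\gamma(s)\|_X=\|e^{cs}z\|_X=\|z\|_X.$$
This depends only on $t-s$. Therefore $\tau(\gamma(t))=\gamma(\omega-t)$ is an
isometry of the arc onto itself. It is not affine: an affine map multiplies
$\det(\gamma',\gamma'')=e^{2\lambda t}$ by a constant, whereas $\tau$ turns it
into $-e^{2\lambda(\omega-t)}$.
\end{example}

\begin{remark}\label{circle}
An arc may even be deformed continuously. Take a strictly convex norm that
equals $(x^2+y^2)/|x|$ when $|y|\le|x|/2$; in these directions its sphere
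consists of two circular arcs. For $u,u'$ near $\pi/4$, the circle
$\gamma(u)=\frac12(\cos2u,\sin2u)$ satisfies
$$\|\gamma(u)-\gamma(u')\|=\frac{|\sin(u-u')|}{\sin(u+u')}
=\frac{|\tan u-\tan u'|}{\tan u+\tan u'}.$$
So, for every $\mu$ close to $1$, the substitution $\tan u\mapsto\mu\tan u$ is
an isometry between two arcs of this circle. If it is affine, then it preserves
the whole circle and is a Euclidean motion, which happens only for $\mu=1$.
\end{remark}

\begin{remark}
Strict convexity cannot be dropped from Theorem~\ref{affine}. In
$(\R^2,\|\cdot\|_\infty)$, the graph of every $1$-Lipschitz function is
isometric to a line.
\end{remark}

\begin{questions}
In both Example~\ref{spiral} and Remark~\ref{circle}, the distance between two
points depends only on the length of the arc that joins them. Is this true for
every strictly convex arc that admits a non-affine isometry? Does any arc in the
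Euclidean plane admit a non-affine isometry into a strictly convex plane?
\end{questions}

\begin{thebibliography}{99}

\bibitem{Ban21} T.~Banakh, Any isometry between the spheres of absolutely smooth
2-dimensional Banach spaces is linear, arXiv:1911.03767.

\bibitem{Ban22} T.~Banakh, Every 2-dimensional Banach space has the Mazur--Ulam
property, {\em Linear Algebra Appl.} 632 (2022), 268--280; arXiv:2103.09268.

\bibitem{BCS} T.~Banakh and J.~Cabello S\'anchez, Every non-smooth 2-dimensional
Banach space has the Mazur--Ulam property, arXiv:2103.09266.

\bibitem{BCSh} D.~Bao, S.-S.~Chern and Z.~Shen, {\em An Introduction to
Riemann--Finsler Geometry}, Springer, 2000.

\bibitem{CS19} J.~Cabello S\'anchez, A reflection on Tingley's problem and some
applications, {\em J. Math. Anal. Appl.} 476 (2019), 319--336.

\bibitem{CS21} J.~Cabello S\'anchez, Linearity of isometries between convex
Jordan curves, arXiv:2102.11226.

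\bibitem{Jar} A.~J\'arai, {\em Regularity Properties of Functional Equations in
Several Variables}, Springer, 2005.

\bibitem{Man} P.~Mankiewicz, On extension of isometries in normed linear spaces,
{\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 20 (1972),
367--371.

\bibitem{MSW} H.~Martini, K.~J.~Swanepoel and G.~Wei\ss, The geometry of
Minkowski spaces -- a survey. Part I, {\em Expo. Math.} 19 (2001), 97--142.

\bibitem{MU} S.~Mazur and S.~Ulam, Sur les transformations isom\'etriques
d'espaces vectoriels norm\'es, {\em C. R. Acad. Sci. Paris} 194 (1932),
946--948.

\bibitem{Nad} S.~B.~Nadler, Jr., {\em Continuum Theory: An Introduction}, Marcel
Dekker, 1992.

\bibitem{NT} J.~Nakamura and R.~Tanaka, Affine rigidity of convex boundaries in
finite-dimensional normed spaces, preprint, 2026, arXiv:2609.31096.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint,
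September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Tin} D.~Tingley, Isometries of the unit sphere, {\em Geom. Dedicata} 22
(1987), 371--378.

\end{thebibliography}

\end{document}
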